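# Folding Soergel bimodules: a short proof by self-adjointness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, case-free proof of the theorem of Lusztig and Elias that equivariant Soergel bimodules categorify quasi-split Hecke algebras with unequal parameters, together with their Kazhdan–Lusztig bases. In the standard basis, multiplication by a generator is both symmetric and block triangular. It is therefore block diagonal, and two traces on one-dimensional spaces determine all the blocks.

## 1. The theorem

### The Hecke algebra

Let $(W',S')$ be a Coxeter system. The symbols $\ell$ and $\le$ always denote its length function and Bruhat order. Let a finite abelian group $G$ act on $(W',S')$, and let $\sigma\in G$ act transitively on each $G$-orbit in $S'$.

Let $S$ be the set of longest elements $w_I$, where $I$ runs over the orbits that generate a finite subgroup $W'_I$. By a theorem of Steinberg, Hée and Lusztig [L, Appendix], $W=(W')^\sigma$ is a Coxeter group with simple reflections $S$, and $L=\ell|_W$ is additive along reduced expressions in $S$. Since $G$ fixes every element of $S$, we also have $W=(W')^G$.

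Put $K=\mathbb C[v,v^{-1}]$. The Hecke algebra $\mathcal H=\mathcal H(W,S,L)$ over $K$ has standard basis $(H_x)_{x\in W}$. It is generated by the elements $b_s=H_s+v^{L(s)}$ for $s\in S$. When $L(xs)>L(x)$, we have

$$H_xb_s=H_{xs}+v^{L(s)}H_x,\qquad H_{xs}b_s=H_x+v^{-L(s)}H_{xs}.\tag{1}$$

The bar involution is the ring involution that fixes each $b_s$, inverts $v$, and conjugates complex scalars. The Kazhdan–Lusztig element $b_w$ is the unique bar-invariant element of $H_w+\sum_x v\mathbb C[v]H_x$. We write $\mathcal H'$, $H'_x$, $b'_w$ for the equal-parameter Hecke algebra of $W'$ over $\mathbb Z[v,v^{-1}]$ and its two bases.

### The category

Let $\mathcal D$ be the diagrammatic category of Soergel bimodules [EW2] for a complex realization of $W'$ with a compatible $G$-action. Let $\mathcal C$ be the Karoubi envelope of its graded additive closure. It has Bott–Samelson objects $B_{\underline u}$ for words $\underline u$ in $S'$, and indecomposable objects $B_w$ for $w\in W'$. We write tensor products by juxtaposition. The group $G$ acts strictly on $\mathcal C$ by recolouring diagrams and acting on polynomials.

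As in [E] and [L], we use a realization for which Soergel's conjecture holds, such as the complexification of a real realization from [EW1]. This is the purpose of the hypothesis "defined over $\mathbb R$" in [E]. The input is unavoidable, since for $G=1$ the theorem below is Soergel's conjecture.

An object of the *equivariant category* $\mathcal C_G$ is an object $M\in\mathcal C$ with isomorphisms $\phi_g:M\to gM$ such that $g(\phi_h)\phi_g=\phi_{gh}$. For two such objects, $G$ acts on the graded space $\operatorname{Hom}^\bullet(M,N)=\bigoplus_k\operatorname{Hom}_{\mathcal C}(M,N(k))$ by

$$g\cdot f=(\phi_g^N)^{-1}\circ g(f)\circ\phi_g^M .$$

The morphisms of $\mathcal C_G$ are the invariants of degree zero. For a character $\xi$ of $G$, let $\xi M$ be $M$ with structure maps $\xi(g)\phi_g$.

The *weighted Grothendieck ring* $A=[\mathcal D]_\sigma$ is the complexified split Grothendieck ring of $\mathcal C_G$, modulo the relations $[\xi M]=\xi(\sigma)[M]$. It is a $K$-algebra with $v[M]=[M(1)]$. For $w\in W$, the object $B_w$ has a standard equivariant structure, recalled in §2. Its class is denoted $\beta_w$ here and $[B_w,+1]$ in [E].

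### The weighted character

Let $R$ be the polynomial ring of the realization, acting in the leftmost region of diagrams, and let $R_+$ be its positive-degree part. Let $\mathcal C_{<x}$ be the ideal spanned by morphisms factoring through a shift of some $B_y$ with $y<x$. Define finite-dimensional graded spaces

$$\overline{\operatorname{Hom}}(M,N)=\operatorname{Hom}^\bullet(M,N)/R_+\operatorname{Hom}^\bullet(M,N),\qquad V_x(M)=\overline{\operatorname{Hom}}(M,B_x)/\mathcal C_{<x}.$$

For a graded $G$-module $U$, put $\operatorname{tr}U=\sum_k\operatorname{Tr}(\sigma,U^k)v^k$. If $M\in\mathcal C_G$ and $x\in W$, then $G$ acts on $V_x(M)$, and we set

$$p_x(M)=\operatorname{tr}V_x(M),\qquad \operatorname{ch}(M)=\sum_{x\in W}p_x(M)H_x .$$

The function $p_x$ is additive, with $p_x(M(1))=v\,p_x(M)$ and $p_x(\xi M)=\xi(\sigma)p_x(M)$. So $p_x$ and $\operatorname{ch}$ are $K$-linear maps on $A$.

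> **Theorem.** The weighted character $\operatorname{ch}:A\to\mathcal H(W,S,L)$ is an isomorphism of $K$-algebras, and $\operatorname{ch}(\beta_w)=b_w$ for every $w\in W$.

In particular, $b_w\mapsto\beta_w$ identifies the Hecke algebra over $\mathbb Z[v,v^{-1}]$ with the $\mathbb Z[v,v^{-1}]$-span of the $\beta_w$, and the weighted character is its inverse. This is the main theorem of [E] (Theorem 5.4 there), with the coefficient rings made explicit.

### Previous proofs

The theorem is due to Lusztig and, independently, Elias.

Lusztig [L, Chapter 16] proved it for a single automorphism. He works with bimodules and periodic functors. This is also the framework of the companion theorem of Lusztig and Vogan [LV], where the action of a generator is obtained from exact sequences and trace computations.

Elias [E] stated the theorem in the form above. He lists the foldings of rank one and two, and checks a presentation of $\mathcal H$ by decomposing equivariant tensor products case by case. The folding of $F_4$ is omitted. The cases with non-commuting orbits, and the assertions about $\operatorname{ch}$ and $b_w$, are sketched.

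I know of no later proof. Jaramillo Torres [J] gives a presentation of $\mathcal C_G$ in type $A_1\times A_1$. Antor and Elias [AE] categorify unequal parameters by a different construction, whose basis need not be the Kazhdan–Lusztig basis.

### What is new

The contribution is the proof. The substance of the theorem is that the rule (1) holds in $A$. We derive this rule from the symmetry of a matrix (Proposition 4), without decomposing or filtering the equivariant objects $MB_s$.

The only traces we evaluate directly are on one-dimensional spaces. We use no bimodule exact sequences, no invariant theory or Schubert calculus, and no classification of orbits or foldings. No braid relation is checked, and even the quadratic relation comes out as a consequence. All cases, including $F_4$, are treated together.

The facts about $\mathcal C$ that we quote are standard and involve no group action. Everything equivariant is proved here.

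## 2. Standard facts

Facts (F1)–(F3), apart from Soergel's conjecture, are in [EW2, §6]. They go back to Soergel [S] and Libedinsky [Li].

**(F1) Indecomposables.** The category $\mathcal C$ is Krull–Schmidt, with indecomposables $B_w(k)$. If a shift of $B_y$ is a summand of $B_{\underline u}$, then $y$ is the product of a subword of $\underline u$. If $\underline w$ is a reduced word for $w$, then $B_{\underline w}$ is the sum of $B_w$ and shifts of objects $B_y$ with $y<w$.

**(F2) Characters.** The map $[M]\mapsto\sum_{x\in W'}\operatorname{gdim}V_x(M)\,H'_x$ is an isomorphism from the split Grothendieck ring of $\mathcal C$ to $\mathcal H'$. By Soergel's conjecture [EW1], it sends $[B_w]$ to $b'_w$, and

$$\operatorname{Hom}^0(B_y,B_z)=\delta_{yz}\,\mathbb C .$$

In particular $V_w(B_w)=\mathbb C\cdot\mathrm{id}$. For $x\neq w$, the space $V_x(B_w)$ lies in positive degrees and vanishes unless $x<w$.

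**(F3) Double leaves.** Fix a reduced word $\underline x$ for each $x\in W'$. Let $\mathbb D$ be the functor that flips diagrams upside down. A Bott–Samelson object $M$ has *light leaves* $M\to B_{\underline x}$, which give a basis of $V_x(M)$.

For Bott–Samelson objects $M,N$, consider the composites $\mathbb D(\mu)\circ\lambda$, where $\lambda$ and $\mu$ are light leaves of $M$ and $N$ with a common target $B_{\underline x}$. They form a left $R$-basis of $\operatorname{Hom}^\bullet(M,N)$. Those with $\ell(x)\le n$ span the same submodule as the morphisms factoring through shifts of the $B_y$ with $\ell(y)\le n$.

If $\underline u$ has $n$ letters, the only light leaf $B_{\underline u}\to B_1$ of degree $n$ is the diagram $\epsilon_{\underline u}$ that ends every strand in a dot.

**(F4) Rex moves** [EW2, Lemma 7.4]. A *rex move* is the composite of $2m$-valent vertices attached to a sequence of braid moves between reduced words for an element $w$. Two rex moves with the same source and target agree modulo $\mathcal C_{<w}$.

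**(F5) Symmetries** [EW2, §5]. The flip $\mathbb D$ and the rotation $X\mapsto X^\vee$ through $180^\circ$ are contravariant, reverse shifts, and take rex moves to rex moves. We have $\mathbb D(MN)=\mathbb D(M)\,\mathbb D(N)$. Bending strands on the right gives a natural, left $R$-linear isomorphism

$$\operatorname{Hom}^\bullet(MX,N)\cong\operatorname{Hom}^\bullet(M,NX^\vee).\tag{2}$$

**(F6) Finite parabolic subgroups** ([KL, §2], [L, Chapters 2, 6, 12]). Let $W'_I$ be finite, with longest element $s$. Write $y^+$ for the longest element of $yW'_I$. Then:

* If $z=z^+$, then $y\le z$ if and only if $y^+\le z$.
* We have $b'_s=\sum_{y\in W'_I}v^{\ell(s)-\ell(y)}H'_y$.
* For $t\in I$, we have $b'_sb'_t=(v+v^{-1})b'_s$ and $\mathcal H'b'_t\subset\operatorname{span}\{b'_z:zt<z\}$.

By the first two statements, $b'_yb'_s$ involves only elements $z\le y^+$. By the third, it involves only those $b'_z$ with $zt<z$ for all $t\in I$. Thus

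$$b'_yb'_s\in\operatorname{span}\{b'_z: z=z^+\le y^+\}.\tag{3}$$

### Standard equivariant structures

The functors $\mathbb D$ and $\vee$ commute with recolouring. They therefore act on $\mathcal C_G$, with structure maps $(\mathbb D\phi_g)^{-1}$ and $(\phi_g^\vee)^{-1}$. The isomorphism (2) is natural in $M,X,N$ and commutes with recolouring, so it is $G$-equivariant when $M,X,N\in\mathcal C_G$.

A *model* of $B_w$ is a summand $(B_{\underline w},e)$ isomorphic to $B_w$, where $\underline w$ is any reduced word for $w$ and $e$ is an idempotent. By (F1), $e\equiv\mathrm{id}$ modulo $\mathcal C_{<w}$. By (F2) and (F4), between two models there is exactly one degree-zero morphism congruent to a rex move modulo $\mathcal C_{<w}$. Call it the *canonical isomorphism*. Canonical isomorphisms are preserved by composition, recolouring, $\mathbb D$ and $\vee$.

Fix a model of each $B_w$. For $w\in W$, the canonical isomorphisms $B_w\to gB_w$ form the *standard equivariant structure*, which we use from now on. In $\mathcal C_G$ we have

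$$\mathbb DB_w\cong B_w,\qquad B_w^\vee\cong B_{w^{-1}}\tag{4}$$

via canonical isomorphisms. Indeed, every square that must commute consists of canonical isomorphisms.

## 3. Three lemmas

The first lemma is standard; compare [L, §16.1] and [E, §3]. It is the only place where we need $G$ to be abelian.

**Lemma 1.** *For $M\in\mathcal C_G$, the class $[M]$ is a $K$-linear combination of those $\beta_w$, $w\in W$, for which a shift of $B_w$ is a summand of $M$ in $\mathcal C$.*

*Proof.* The category $\mathcal C_G$ has split idempotents and finite-dimensional morphism spaces, so it is Krull–Schmidt. We may assume that $M$ is indecomposable in $\mathcal C_G$.

For $X\in\mathcal C$, let $\operatorname{Ind}X=\bigoplus_g gX$, with the equivariant structure that permutes the summands. The maps $(\phi_g)_g$ and $|G|^{-1}(\phi_g^{-1})_g$ exhibit $M$ as an equivariant summand of $\operatorname{Ind}M$. Hence $M$ is a summand of some $\operatorname{Ind}B_w(k)$, and after shifting we may take $k=0$. So in $\mathcal C$ we have $M=\bigoplus_{y\in Gw}M_y$, where $M_y$ is a sum of copies of $B_y$.

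Suppose $w\in W$. By (F2), any basis of $\operatorname{Hom}^0(B_w,M)$ gives an isomorphism $B_w^{\oplus n}\to M$ in $\mathcal C$. A basis of $G$-eigenvectors identifies $M$ equivariantly with a sum of objects $\xi B_w$. Thus $[M]\in\mathbb C\beta_w$.

Suppose $w\notin W$, so that $\sigma w\ne w$. Choose a character $\xi$ that is trivial on the stabilizer of $w$ and has $\xi(\sigma)\neq1$. Let $u:M\to M$ act on $M_{hw}$ by the scalar $\xi(h)$. By (F2), $\phi_g$ maps $M_{gy}$ to $g(M_y)$, so $\phi_g\circ u=g(u)\circ\xi(g)\phi_g$. This says that $u$ is an isomorphism $\xi M\to M$. Hence $[M]=\xi(\sigma)[M]$, and $[M]=0$. ∎

Since $\sigma$ fixes the identity of $B_w$, (F2) gives

$$\operatorname{ch}(\beta_w)\in H_w+\sum_{x\in W,\ x<w}v\mathbb C[v]\,H_x .\tag{5}$$

So $\operatorname{ch}$ sends the spanning family $(\beta_w)$ to a basis, and **$\operatorname{ch}$ is bijective**. Put

$$h_x=\operatorname{ch}^{-1}(H_x)\in\beta_x+\operatorname{span}_K\{\beta_y:y<x\}.$$

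Then $h_1=\beta_1=1$, and $p_x(a)$ is the $h_x$-coordinate of $a\in A$. Give $A$ the symmetric $K$-bilinear form in which the $h_x$ are orthonormal:

$$(a,a')=\sum_{x\in W}p_x(a)\,p_x(a').$$

The next lemma is Soergel's Hom formula with traces in place of dimensions.

**Lemma 2.** *For $M,N\in\mathcal C_G$ we have $([M],[N])=\operatorname{tr}\overline{\operatorname{Hom}}(M,\mathbb DN)$. Consequently*

$$(a\beta_s,a')=(a,a'\beta_s)\qquad(a,a'\in A,\ s\in S).$$

*Proof.* Let $F_n\subset\overline{\operatorname{Hom}}(M,\mathbb DN)$ be spanned by the morphisms factoring through a shift of some $B_y$ with $\ell(y)\le n$. This is a finite, exhaustive, $G$-stable filtration. Let $\kappa_x:B_x\to\mathbb DB_x$ be the canonical isomorphism, and consider the graded map

$$\bigoplus_{x\in W',\ \ell(x)=n}V_x(M)\otimes V_x(N)\longrightarrow F_n/F_{n-1},\qquad f\otimes f'\longmapsto\mathbb D(f')\circ\kappa_x\circ f .$$

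It is defined and natural for all $M,N\in\mathcal C$. By (F3) it is bijective for Bott–Samelson objects. It is therefore bijective for their shifts, sums and summands, that is, for all $M,N$.

The image of the summand indexed by $x$ is spanned by the morphisms factoring through shifts of $B_x$. So $\sigma$ carries it to the image of the summand indexed by $\sigma x$, and only the $x\in W$ contribute to the trace. For $x\in W$ the map is equivariant, because the $G$-action respects composition and $\mathbb D$, and fixes $\kappa_x$. That summand therefore contributes $p_x(M)p_x(N)$. This proves the first assertion.

Since $s=s^{-1}$, (4) gives $B_s^\vee\cong\mathbb DB_s$ in $\mathcal C_G$. By (2) we obtain isomorphisms of graded $G$-modules

$$\overline{\operatorname{Hom}}(MB_s,\mathbb DN)\cong\overline{\operatorname{Hom}}\bigl(M,(\mathbb DN)B_s^\vee\bigr)\cong\overline{\operatorname{Hom}}\bigl(M,\mathbb D(NB_s)\bigr).$$

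Taking traces gives the second assertion. ∎

We now evaluate the two traces that we need.

**Lemma 3.** *Let $s\in S$.*

(a) *If $x\in W$ and $\ell(xs)=\ell(x)+\ell(s)$, then $p_{xs}(\beta_x\beta_s)=1$.*

(b) *We have $p_1(\beta_s)=v^{L(s)}$.*

*Proof.* (a) Put $w=xs$. By (F1), tensoring a morphism in $\mathcal C_{<x}$ on the right with $B_{\underline s}$ gives a morphism in $\mathcal C_{<w}$. So does tensoring a morphism in $\mathcal C_{<s}$ on the left with $B_{\underline x}$. Hence, modulo $\mathcal C_{<w}$, the object $B_xB_s$ is $B_{\underline x\,\underline s}$ and its structure maps are rex moves.

Thus $V_w(B_xB_s)$ is a line in degree zero, spanned by a rex move. The element $\sigma$ sends this rex move to a composite of three rex moves, and so fixes it by (F4).

(b) We first check that every rex move $r:B_{\underline u}\to B_{\underline u'}$ satisfies

$$\epsilon_{\underline u'}\circ r\equiv\epsilon_{\underline u}\pmod{R_+}.\tag{6}$$

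It suffices to treat a single $2m$-valent vertex. By a defining relation of $\mathcal D$ [EW2, §5], putting a dot on its last top strand turns it into the Jones–Wenzl morphism. This is a linear combination of diagrams indexed by crossingless matchings, each region of a matching being retracted to a tree. Now put dots on the remaining top strands. The identity matching has coefficient $1$ and gives $\epsilon_{\underline u}$. Every other matching has an innermost cup on top. That cup gives a strand with two dots, which equals a simple root, in the outer region. These terms vanish modulo $R_+$, which proves (6).

Write $B_s=(B_{\underline s},e)$. By (F2) and (F6), $V_1(B_s)=V_1(B_{\underline s})e$ is a line in degree $L(s)$. By (F3) it is spanned by $\epsilon=\epsilon_{\underline s}$, so $\epsilon e=\epsilon$ modulo $R_+$. The structure map $B_s\to\sigma B_s$ is $\sigma(e)\,r\,e$ for a rex move $r$. Working modulo $R_+$ and using (6), we get

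$$\sigma\cdot\epsilon=\sigma(\epsilon e)\,r\,e=\epsilon_{\sigma(\underline s)}\,r\,e=\epsilon e=\epsilon .$$

So $\sigma$ acts trivially on this line. ∎

## 4. Proof of the theorem

Fix $s=w_I\in S$. The right descent set of any $y\in W$ is $G$-stable, so it contains $I$ or is disjoint from $I$. Thus $y$ is the longest or the shortest element of $yW'_I$, and $ys$ is the other one. The cosets of $W'_I$ therefore cut $W$ into pairs $\{x,w\}$, with $w=xs=x^+$ and $\ell(w)=\ell(x)+\ell(s)$.

**Proposition 4.** *For each such pair,*

$$h_x\beta_s=h_w+v^{L(s)}h_x,\qquad h_w\beta_s=h_x+v^{-L(s)}h_w .$$

*Proof.* **Step 1: multiplication by $\beta_s$ is block diagonal.** By (3), (F2) and Lemma 1, the product $\beta_y\beta_s$ is a combination of the $\beta_z$ with $z=z^+\le y^+$. The element $h_y$ is a combination of the $\beta_{y'}$ with $y'\le y$, and these satisfy $y'^+\le y^+$. Hence

$$h_y\beta_s\in\operatorname{span}_K\{\beta_z: z\in W,\ z=z^+\le y^+\}.\tag{7}$$

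By (5) and (7), if the matrix entry $(h_y\beta_s,h_{y'})$ is nonzero, then $y'\le y^+$, and so $y'^+\le y^+$. The matrix is symmetric by Lemma 2, so also $y^+\le y'^+$. Thus $y$ and $y'$ lie in the same pair. In other words, right multiplication by $\beta_s$ preserves each $Kh_x\oplus Kh_w$.

**Step 2: each block has one unknown.** Fix a pair $\{x,w\}$ and put $P=p_x(\beta_w)$. By (5), $P\in v\mathbb C[v]$.

Take $y=x$ or $y=w$ in (7). Among the $\beta_z$ occurring there, only $\beta_w$ has a nonzero $h_x$- or $h_w$-coordinate, because $x\le z=z^+\le w$ forces $z=w$. By Step 1 there are therefore $c,d\in K$ with

$$h_x\beta_s=c\,(h_w+Ph_x),\qquad h_w\beta_s=d\,(h_w+Ph_x).$$

The difference $\beta_x-h_x$ involves only the $h_y$ with $y<x$, and these lie in other blocks. So $c=p_w(\beta_x\beta_s)=1$ by Lemma 3(a). Symmetry of the matrix gives $dP=c=1$. Hence

$$h_x\beta_s=h_w+Ph_x,\qquad h_w\beta_s=h_x+P^{-1}h_w .\tag{8}$$

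**Step 3: the block of the identity determines the others.** From (8) we obtain

$$h_x\beta_s^2=(P+P^{-1})\,h_x\beta_s .\tag{9}$$

For the pair $\{1,s\}$ we have $h_1=1$, and $P=v^{L(s)}$ by Lemma 3(b). In that case (9) reads

$$\beta_s^2=(v^{L(s)}+v^{-L(s)})\beta_s .$$

Substitute this into (9) for an arbitrary pair and compare $h_w$-coordinates. We get $P+P^{-1}=v^{L(s)}+v^{-L(s)}$, so $P=v^{\pm L(s)}$. Since $P\in v\mathbb C[v]$, we conclude that $P=v^{L(s)}$. ∎

(The device of fixing an unknown coefficient by a Hecke relation also appears in [LV].)

**The character is multiplicative.** Comparing Proposition 4 with (1) gives

$$\operatorname{ch}(a\beta_s)=\operatorname{ch}(a)\,b_s\qquad(a\in A,\ s\in S).$$

In particular $\operatorname{ch}(\beta_s)=b_s$. The elements $a'$ such that $\operatorname{ch}(aa')=\operatorname{ch}(a)\operatorname{ch}(a')$ for all $a$ form a subalgebra $A_0$ containing every $\beta_s$. Its image is a subalgebra containing every $b_s$, so it is all of $\mathcal H$. As $\operatorname{ch}$ is bijective, $A_0=A$. Thus $\operatorname{ch}$ is an isomorphism of $K$-algebras.

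**The bases agree.** This last step is the usual one. The functor $\mathbb D$ preserves sums and tensor products, reverses shifts, and satisfies $\mathbb D(\xi M)=\xi^{-1}\mathbb DM$. So it induces a ring involution of $A$ that inverts $v$ and conjugates scalars. By (4), this involution fixes every $\beta_w$.

Transported to $\mathcal H$ by $\operatorname{ch}$, it fixes every $b_s$, so it is the bar involution. Hence $\operatorname{ch}(\beta_w)$ is bar-invariant. Together with (5), this gives $\operatorname{ch}(\beta_w)=b_w$ and completes the proof of the theorem. ∎
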